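\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SB}{\mathbf{SB}}
\newcommand{\BS}{\mathbf{B}_{+}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{Augmented Base Loci and Restricted Volumes on Singular Schemes}
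\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a real line bundle, not necessarily nef, on a normal scheme projective over an excellent base, and let $A$ be ample. We show that along each component of the augmented base locus of $L$, either the restricted volume of $L+tA$ tends to zero with $t$, or $L-tA$ vanishes only to order $o(t)$. Nothing further is assumed about the singularities or the characteristic. It follows that the augmented base locus equals the exceptional locus, over a mixed characteristic Dedekind domain or an $F$-finite base, whenever the singularities are finite quotients, possibly wild, of klt, strongly $F$-regular or BCM-regular ones.
\end{abstract}

\maketitle

\section{Introduction}

Nakamaye \cite{N1} proved that the augmented base locus $\BS(L)$ of a nef line bundle on a smooth complex variety is the union of the subvarieties on which $L$ has degree zero. For nef bundles this is now known in great generality: in positive characteristic \cite{CMM}, for real divisors on any projective scheme over a field \cite{Bir}, and in mixed characteristic \cite{Sti}.

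Much less is known when $L$ is not nef. Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye and Popa \cite{ELMNP} showed that, on a smooth complex variety, every irreducible component $V$ of $\BS(L)$ satisfies
\begin{equation}\label{limit}
\lim_{t\to0^+}\vol_{X|V}(L+tA)=0
\end{equation}
for $A$ ample. On normal varieties Boucksom, Cacciola and Lopez \cite{BCL} proved the weaker statement $\vol_{X|V}(L)=0$; see also \cite{Lop}. They point out that their method does not give \eqref{limit}, and that \eqref{limit} seems to be needed to recover the nef case.

The proof of \eqref{limit}, which builds on \cite{N2}, has two parts. The long part shows that if \eqref{limit} fails, then $L-tA$ vanishes along $V$ to an order which is small compared with $t$. The short part shows that this order grows at least linearly. We prove the first part on every normal scheme over an excellent base. Below, $\langle L^d\cdot V\rangle$ is the intersection-theoretic form of the limit in \eqref{limit}; see Definition \ref{degree}.

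\begin{theorem}[Theorem \ref{main1}]\label{A}
Let $X$ be a normal scheme, projective over an excellent Noetherian base. Let $L$ be a real line bundle, $A$ an ample line bundle and $V$ an irreducible component of $\BS(L)$, of codimension $c$. Then either $\langle L^d\cdot V\rangle=0$, or $c\geq1$ and every divisorial valuation $\nu$ with centre $V$ satisfies
\[
\nu(\|L-tA\|)=O\big(t\,|\log t|^{-1/c}\big)\qquad\text{as }t\to0^+ .
\]
\end{theorem}

The proof uses no resolution, Frobenius or Kodaira-type vanishing. Its model is the use of Siu's inequality in \cite{BDPP,BFJ}, which suits the case $c=1$. In codimension $c$ the quantity to be detected has size $t^c$, and the usual error term is too large to see it. We therefore apply Siu's argument only on a divisor which forms a thin tube around $V$, and show that all the relevant intersection numbers on this tube are $O(t^c)$.

Call a point \emph{mild} if it is klt, strongly $F$-regular or BCM-regular for some boundary, according to the characteristic. Let $\EE(L)$ be the union of the subvarieties with $\langle L^d\cdot V\rangle=0$. For nef $L$ this is the usual exceptional locus.

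\begin{theorem}[Theorem \ref{main2}]\label{B}
Let $X$ be a normal integral scheme, projective and surjective over $S$. Suppose that $S$ is one of the following:
\begin{enumerate}
\item an excellent Dedekind scheme of mixed characteristic;
\item a Noetherian $F$-finite scheme of characteristic $p>0$;
\item the spectrum of a field of characteristic $0$.
\end{enumerate}
Suppose that every point of $X$ is the image of a mild point under a dominant quasi-finite morphism. Then $\BS(L)=\EE(L)$ for every real line bundle $L$ on $X$.
\end{theorem}

This allows all quotient singularities. The wild ones need not be log canonical or Cohen--Macaulay \cite{Yas}. For example, the theorem applies to the coarse moduli space $\overline{M}_{g,n}$ over $\mathbb Z$.

We do not prove \eqref{limit} for all normal varieties. Theorem \ref{A} reduces that problem to a lower bound for orders of vanishing, which we can establish only under the hypothesis of Theorem \ref{B}.

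\section{Preliminaries}

Throughout, $X$ is projective over an excellent Noetherian scheme $S$. Positivity and base loci are taken relative to $S$. A rational or real line bundle is an element of $\Pic(X)\otimes\Q$ or $\Pic(X)\otimes\R$. We write these additively and omit pullbacks to birational models from the notation. The base ideal of a line bundle $M$ is $\fb(M)$.

\begin{definition}
The stable base locus $\SB(M)$ of a rational line bundle is the zero set of $\fb(mM)$ for sufficiently divisible $m$. For a real line bundle $L$ we put
\[
\BS(L)=\bigcap_H\SB(L-H),
\]
where $H$ runs over the ample real line bundles with $L-H$ rational.
\end{definition}

The family in this intersection is filtered, so a single $H$ attains it.

\begin{definition}\label{degree}
Let $V\subseteq X$ be an integral closed subscheme with generic point $\eta$. Let $V_0$ be the fibre of $V$ over the image of $\eta$ in $S$, and let $d=\dim V_0$. Let $M$ be a rational line bundle with $\eta\notin\SB(M)$. On the blowup of $\fb(mM)$, let $mP_m$ be the moving part of $mM$ and $V_m$ the strict transform of $V_0$. Put
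\[
\|M^d\cdot V\|=\sup_m P_m^d\cdot V_m .
\]
If $\eta\in\SB(M)$, put $\|M^d\cdot V\|=0$. For a real line bundle $L$, put
\[
\langle L^d\cdot V\rangle=\inf_H\|(L+H)^d\cdot V\|,
\]
where $H$ is ample and $L+H$ is rational. The exceptional locus $\EE(L)$ is the union of those $V$ with $\langle L^d\cdot V\rangle=0$.
\end{definition}

The number $P_m^d\cdot V_m$ does not decrease when $m$ is replaced by a multiple, and $\|M^d\cdot V\|$ does not decrease when an ample bundle is added to $M$. In particular these definitions are compatible with localisation on $S$. If $L$ is nef, then $\langle L^d\cdot V\rangle=L^d\cdot V_0$.

\begin{remark}\label{volume}
On a smooth complex variety, $\|M^d\cdot V\|=\vol_{X|V}(M)$ whenever $V\not\subseteq\BS(M)$ \cite[Theorem B]{ELMNP}. Over any algebraically closed field, $\langle L^d\cdot V\rangle=0$ implies \eqref{limit}. Indeed, a nondegenerate $d$-fold in $\mathbb P^N$ has degree at least $N+1-d$. Together with \cite[Section 2]{BCL}, which treats the case where $V$ is contracted, this gives $\vol_{X|V}(M)\leq d!\,\|M^d\cdot V\|$.
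\end{remark}

\begin{lemma}\label{easy}
We have $\EE(L)\subseteq\BS(L)$. If $X$ is integral and $\BS(L)=X$, then $\langle L^d\cdot X\rangle=0$.
\end{lemma}

\begin{proof}
Suppose that $\eta\notin\SB(L-H_0)$ with $H_0$ ample. Writing $L+H=(L-H_0)+(H_0+H)$ shows that $\|(L+H)^d\cdot V\|\geq H_0^d\cdot V_0>0$ for every $H$. This proves the inclusion.

For the second claim we may work on the generic fibre, and assume $d\geq1$. Suppose that $v=\langle L^d\cdot X\rangle>0$. Choose $A$ with $A$ and $A-L$ ample. For small $H$, some moving part $P=P_m$ of $L+H$ has $P^d\geq v/2$ and $P^{d-1}\cdot A\leq A^d$. Siu's inequality \cite[Theorem 2.2.15]{Laz}, whose proof works over any field, shows that $P-\delta A$ is big for $0<\delta<v/(2dA^d)$. Hence $L+H-\delta A$ is big for all small $H$, and $\BS(L)\neq X$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.5]{Kee}}]\label{keeler}
Let $Y$ be projective over a Noetherian ring and let $\F$ be a coherent sheaf. If $H$ is a sufficiently high multiple of an ample line bundle, then $H^i(Y,\F\otimes H\otimes P)=0$ for every $i>0$ and every nef line bundle $P$.
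\end{theorem}

Let $(O,\fm)$ be an excellent normal local domain of dimension $c\geq1$. We write $\ord$ for the $\fm$-adic order and $e(\fa)$ for the Samuel multiplicity of an $\fm$-primary ideal, with $e(O)=0$. We need three standard facts. The first is the theorem of Izumi and Rees, see \cite{HS}. For the others see \cite[Chapter 17]{SH} and \cite{KT}.

\begin{theorem}\label{local}
Let $\fa$ and $\fa'$ be ideals of finite colength in $O$.
\begin{enumerate}
\item For each divisorial valuation $\nu$ centred at $\fm$ there is a constant $C$ with $\nu\leq C\ord$ on $O\setminus\{0\}$. In particular $\nu(\fa)^c\leq C^ce(\fa)$.
\item We have $e(\fa\fa')^{1/c}\leq e(\fa)^{1/c}+e(\fa')^{1/c}$.
\item Let $Y\to\Spec O$ be projective and birational, with $Y$ normal and $\fa\OO_Y=\OO_Y(-Z)$ invertible. Let $\Gamma_i$ be the prime divisors over the closed point. The mixed multiplicity is given by
\[
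e(\fa^{[c-1]},\fa')=\sum_i\big((-Z)^{c-1}\cdot\Gamma_i\big)\ord_{\Gamma_i}(\fa').
\]
It equals $e(\fa)$ if $\fa'=\fa$, and it is at least $e(\fa')$ if $\fa\subseteq\fa'$.
\end{enumerate}
\end{theorem}

Finally, let $Y$ be normal, integral and projective over a local ring. Let $G$ be an effective $\Q$-Cartier divisor supported in the closed fibre, whose components have dimension $n-1$. Intersection numbers $D_1\cdots D_{n-1}\cdot G$ are computed on the cycle $G$, over the residue field. If $D_1$ is another such divisor, then $D_1$ and $G$ may be interchanged, since for Cartier divisors both numbers are computed by $\OO_{D_1}\otimes^{\mathbf L}\OO_G$. For sheaves supported in the closed fibre, $h^i$ denotes the length of $H^i$.

\section{Orders of Vanishing}

In this section we prove Theorem \ref{A}. If the multiplicity of the base locus of $L-tA$ along $V$ grew like $t^c$, then the average of the moving parts of $L$ and $L-2tA$ would be nearly optimal for $L-tA$. We show that, when $\langle L^d\cdot V\rangle>0$, this average can always be improved by a definite amount. The improvement comes from the following local form of Siu's inequality.

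\begin{lemma}\label{siu}
Let $Y$ be normal, integral and projective over a Noetherian local ring. Let $G$ be an effective $\Q$-Cartier divisor supported in the closed fibre, with components of dimension $n-1$. Let $Q$ and $B$ be rational line bundles with $Q$ nef, $B$ semiample and $B'=B+G$ nef. Let $F$ be the sum of some of the components of $G$, taken with their coefficients, and let $s>0$ be rational.

Suppose that, for each line bundle $H$ and all sufficiently large and divisible $\ell$, every section of $\ell(Q+2sG)+H$ vanishes along $\ell sF$. Then
\[
Q^{n-1}\cdot F\leq 2(n-1)s\,(Q+2sB')^{n-2}\cdot B\cdot G ,
\]
where the right hand side is zero if $n=1$.
\end{lemma}

\begin{proof}
Multiply $Q,B,G,F$ by a common integer, so that $Q$ and $B$ are line bundles, $B$ is globally generated and $G$ is Cartier. Let $\F=\OO_Y(-F)/\OO_Y(-G)\subseteq\OO_G$. Its cycle is $G-F$. Lengths are unchanged by a flat extension of the residue field, so we may assume that this field is infinite. A general section of $B$ is then a nonzerodivisor on $\OO_G$. Let $T\subseteq G$ be its zero scheme, which is empty if $n=1$. A second general section is a nonzerodivisor on $\OO_T$.

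Choose $H$ as in Theorem \ref{keeler} for the four sheaves $\OO_Y,\OO_G,\OO_T,\F$. Put $J=\ell s$, and for $0\leq j\leq2J$ put
\[
N_j=\ell Q+jG+H,\qquad D_j=\ell Q+jB' ,
\]
so that $N_j=D_j+H-jB$. The four sheaves have no higher cohomology after twisting by $D_j+H$. In the following estimates, which use asymptotic Riemann--Roch, the error terms are uniform in $j$. We bound the length $\Lambda$ of $H^0(Y,N_{2J})/H^0(Y,N_0)$ from both sides.

Since $H^1(Y,N_0)=0$, we have $\Lambda=h^0(2JG,N_{2J})$. The function $h^0-h^1$ is superadditive in short exact sequences, so
\[
\Lambda\geq\sum_{j=1}^{2J}(h^0-h^1)(G,N_j).
\]
Consider the sequence
\[
0\to\OO_G(N_j)\to\OO_G(D_j+H)\to\OO_{jT}(D_j+H)\to0 .
\]
The last term is filtered by the sheaves $\OO_T(D_j+H-iB)$ with $0\leq i<j$, each of which embeds in $\OO_T(D_j+H)$. Hence
\begin{equation}\label{lower}
(n-1)!\,\Lambda\geq\sum_{j=1}^{2J}\Big(D_j^{n-1}\cdot G-(n-1)j\,D_j^{n-2}\cdot B\cdot G\Big)-O(\ell^{n-1}).
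\end{equation}

On the other hand, $H^0(Y,N_j)/H^0(Y,N_{j-1})$ embeds in $H^0(G,N_j)$, and so in $H^0(G,D_j+H)$. Suppose that $j>J$. A section of $N_j$ vanishes along $JF$ when viewed as a section of $N_{2J}$. As a section of $N_j$ it therefore vanishes along $(j-J)F\geq F$. So for these $j$ the quotient embeds in $H^0(\F(D_j+H))$. Hence
\begin{equation}\label{upper}
(n-1)!\,\Lambda\leq\sum_{j=1}^{2J}D_j^{n-1}\cdot G-\sum_{j=J+1}^{2J}D_j^{n-1}\cdot F+O(\ell^{n-1}).
\end{equation}
As $Q$, $B$ and $B'$ are nef, \eqref{lower} and \eqref{upper} give
\[
J\ell^{n-1}\,Q^{n-1}\cdot F\leq2(n-1)J^2\ell^{n-2}\,(Q+2sB')^{n-2}\cdot B\cdot G+O(\ell^{n-1}).
\]
Divide by $J\ell^{n-1}$ and let $\ell\to\infty$.
\end{proof}

We next construct the divisor $G$. It is the part of $\tau E$ which exceeds a given base divisor $Z$, where $E$ is the divisor defined by the ideal of $V$. We have no control over the components of $G$ lying over proper subvarieties of $V$. The lemma bounds their total contribution independently of $Z$.

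\begin{lemma}\label{tube}
Let $X$ be normal, integral and projective over an excellent local ring. Let $V$ be a subvariety of the closed fibre, of dimension $d$ and of codimension $c\geq1$ in $X$, with ideal sheaf $I$. Put $n=c+d$. Let $A$ be a line bundle with $A$ and $I\otimes A$ globally generated. There is a constant $C_1=C_1(X,V,A)$ with the following property.

Let $\fb\neq0$ be an ideal sheaf with $\fb\otimes A^{q}$ globally generated, and let $0<\tau\leq1$ with $q\tau\in\mathbb Z$. Let $Y\to X$ be projective and birational with $Y$ normal. Suppose that $\fb$, $I$ and $\fb+I^{q\tau}$ become invertible on $Y$, with divisors $qZ$, $E$ and $qW$. Put
\[
G=\tau E-W,\qquad B=A-\tau E,\qquad B'=A-W=B+G .
\]
Then $B$ and $B'$ are semiample. The divisors $G$ and $Z-W$ are effective with disjoint supports, the components of $G$ have dimension $n-1$, and
\[
\sum_{i=0}^{n-1}B'^{\,i}\cdot B^{n-1-i}\cdot G\leq C_1\tau^c .
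\]
\end{lemma}

\begin{proof}
The sheaves $I^{q\tau}\otimes A^q$ and $(\fb+I^{q\tau})\otimes A^q$ are globally generated, so $B$ and $B'$ are semiample. The definition of $W$ gives $\OO_Y(-qG)+\OO_Y(-q(Z-W))=\OO_Y$, which is the claim about supports. Since $X$ is universally catenary, the dimension formula shows that every component of $E$ has dimension $n-1$.

For an effective $\Q$-Cartier divisor $D$ supported on $E$, put
\[
\Phi(D)=\sum_{i=0}^{n-1}A^i\cdot(A-D)^{n-1-i}\cdot D .
\]
This is the formal expansion of $A^n-(A-D)^n$, and every monomial in it has a factor supported in the closed fibre. By multilinearity and symmetry,
\[
\sum_{i=0}^{n-1}B'^{\,i}\cdot B^{n-1-i}\cdot G=\Phi(\tau E)-\Phi(W).
\]
We have $\Phi(W)\geq0$, because $A$ and $A-W$ are nef. Also
\[
\Phi(\tau E)=\sum_{j=1}^n\binom nj\tau^j\,A^{n-j}\cdot(-E)^{j-1}\cdot E .
\]
By the projection formula the coefficients can be computed on the blowup of $I$, so they do not depend on $Y$. They vanish for $j<c$, because then $n-j>d$ and $E$ maps to $V$.
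\end{proof}

For a divisorial valuation $\nu$ and a big rational line bundle $M$, put $\nu(\|M\|)=\inf_m\nu(\fb(mM))/m$. This is a nonnegative convex function of $M$. It therefore extends continuously to the big real line bundles in any finite dimensional rational subspace of $\Pic(X)\otimes\R$.

\begin{theorem}\label{main1}
Let $X$ be a normal scheme, projective over an excellent Noetherian base. Let $L$ be a real line bundle and $A$ an ample line bundle. Let $V$ be an irreducible component of $\BS(L)$, of codimension $c$, with $\langle L^d\cdot V\rangle>0$. Then $c\geq1$, and every divisorial valuation $\nu$ with centre $V$ satisfies
\[
\nu(\|L-tA\|)=O\big(t\,|\log t|^{-1/c}\big)\qquad\text{as }t\to0^+ .
\]
\end{theorem}

\begin{proof}
We may assume that $X$ is integral, and then $c\geq1$ by Lemma \ref{easy}. Let $\eta$ be the generic point of $V$, let $\fm$ be the maximal ideal of $\OO_{X,\eta}$, and put $v=\langle L^d\cdot V\rangle$ and $n=c+d$. After localising the base, $V$ lies in the closed fibre. Replacing $A$ by a multiple, we may assume that it satisfies the hypothesis of Lemma \ref{tube} and that $A-L$ is ample.

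\medskip
\noindent\textbf{Step 1: Reduce to an inequality of multiplicities.}
\medskip

Choose a rational $M_*=L-H_*$, with $H_*$ ample, such that $\SB(M_*)=\BS(L)$. We work in a finite dimensional rational subspace of $\Pic(X)\otimes\R$ containing $L$, $A$ and $M_*$. Let $U$ be the open convex neighbourhood of $L$ consisting of those $M$ with $M-M_*$ and $A-M$ ample.

For rational $M\in U$ we have $\SB(M)\subseteq\BS(L)$. So $\fb(mM)_\eta$ has finite colength for sufficiently divisible $m$, and we may put
\[
e(M)=\inf_m e\big(\fb(mM)_\eta\big)/m^c .
\]
The infimum is a limit over increasingly divisible $m$. By Theorem \ref{local}(2) the function $e^{1/c}$ is convex, so it extends continuously to $U$. Since $v>0$, we have $\eta\notin\SB(M)$ whenever $M-L$ is ample. Hence $e(L)=0$, and
\[
\mu(t)=e(L-tA)/t^c
\]
is a nondecreasing function of small $t>0$. We claim that there is $C>0$ with
\begin{equation}\label{key}
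\mu(2t)-\mu(t)\geq\mu(2t)^2/4C
\end{equation}
for all small rational $t>0$.

Granting this, we have $1/\mu(t)\geq1/\mu(2t)+1/4C$ whenever $\mu(t)>0$. Thus $\mu(2^{-k}t_0)\leq4C/k$ for a fixed small rational $t_0$, and $\mu(t)=O(1/|\log t|)$ by monotonicity. The theorem then follows from Theorem \ref{local}(1).

In the rest of the proof $t$ is a fixed small rational number with $\mu(2t)>0$. The constants $\lambda$, $C_1$ and $C$ will not depend on $t$ or on the later choices.

\medskip
\noindent\textbf{Step 2: Average the moving parts.}
\medskip

Take a small ample $H$ with $L+H$ rational, and put
\[
M_0=L+H,\qquad M=M_0-tA,\qquad M_1=M_0-2tA .
\]
Fix a rational $\epsilon>0$ with $H_*-\epsilon A$ ample, and put $\theta=2t/\epsilon<1$. Then $M_1=\theta M_*+(1-\theta)M'$, where
\[
(1-\theta)(M'-L)=H+\theta(H_*-\epsilon A)
\]
is ample. So $\eta\notin\SB(M')$, and for sufficiently divisible $m$ we have
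\begin{equation}\label{loj}
\fb(mM_1)_\eta\supseteq\fb(m\theta M_*)_\eta\supseteq\fm^{\lambda tm}.
\end{equation}
Here $\lambda>0$ is rational and depends only on $M_*$ and $\epsilon$.

Put $\fb_j=\fb(mM_j)$ for $j=0,1$. For sufficiently divisible $m$ we may apply Lemma \ref{tube} with
\[
\fb=\fb_0\fb_1,\qquad q=2m,\qquad\tau=\lambda t .
\]
We choose $\pi\colon Y\to X$ so that each $\fb_j\OO_Y=\OO_Y(-mZ_j)$ is also invertible. Then $Z=(Z_0+Z_1)/2$, and the rational line bundles
\[
P_j=M_j-Z_j,\qquad Q=(P_0+P_1)/2=M-Z
\]
are nef. The ideal $\fb_0$ is trivial at $\eta$. Let $V'$ be the strict transform of $V$ on its blowup. By the definition of $v$ we may assume that $P_0^d\cdot V'\geq v/2$.

We have $B'-Q=(A-M)+(Z-W)$, and $Z-W$ does not meet $G$. So $B'-Q$ is nef on the support of $G$. For $0<s\leq1$ and $n\geq2$, Lemma \ref{tube} gives
\begin{equation}\label{mass}
(Q+2sB')^{n-2}\cdot B\cdot G\leq3^{n-2}C_1(\lambda t)^c .
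\end{equation}

Let $\Gamma_i$ be the prime divisors of $Y$ with centre $V$. Let $z_i$ and $g_i$ be their coefficients in $Z$ and $G$, and put $\sigma_i=\ord_{\Gamma_i}(\|M\|)$. Since $\fb_0\fb_1\subseteq\fb(2mM)$, we have $\sigma_i\leq z_i$. By \eqref{loj}, $z_i$ is at most half the coefficient of $\Gamma_i$ in $\tau E$. Therefore
\begin{equation}\label{coeffs}
\sigma_i\leq z_i\leq g_i .
\end{equation}
Let $w_i\geq0$ be the degree of $(-Z_1)^{c-1}$ on the generic fibre of $\Gamma_i\to V$, and put $e_1=e(\fb_{1,\eta})/m^c$. We claim that
\begin{equation}\label{mult}
e_1=2\sum_iw_iz_i,\qquad 2^ce(M)\leq2\sum_iw_i\sigma_i .
\end{equation}
The equality is Theorem \ref{local}(3). For the inequality, apply the same statement to $\fb_{1,\eta}^k\subseteq\fb(2kmM)_\eta$, divide by $(km)^c$ and let $k\to\infty$.

Finally, $P_0|_{\Gamma_i}$ is pulled back from $V'$, and $P_1$ agrees with $-Z_1$ on the generic fibre of $\Gamma_i\to V'$. Hence
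\begin{equation}\label{horizontal}
Q^{n-1}\cdot\Gamma_i\geq2^{1-n}P_0^d\cdot P_1^{c-1}\cdot\Gamma_i=2^{1-n}(P_0^d\cdot V')\,w_i\geq2^{-n}vw_i .
\end{equation}

\medskip
\noindent\textbf{Step 3: Bound the components on which the average is nearly optimal.}
\medskip

Fix a rational number $s$ with $0<s\leq\min\{1,\mu(2t)/4\lambda\}$. Call $i$ \emph{bad} if $\sigma_i>z_i-sg_i$, and put $F=\sum_{i\text{ bad}}g_i\Gamma_i$. We check the hypothesis of Lemma \ref{siu}.

First, $\pi_*(Z-2sG)\geq0$. If $c\geq2$, this holds because $G$ is exceptional. If $c=1$, the only coefficient to check is that of $V$. There $Z$ has coefficient $e_1/2\geq e(M_1)/2$, which is at least $t\mu(2t)/2$ for small $H$. The divisor $2sG$ has coefficient at most $2s\lambda t\leq t\mu(2t)/2$.

Now let $H_Y$ be a line bundle on $Y$, and fix a nonzero section of $aA-H_Y$ for some $a>0$. Multiplying by it turns a section $f$ of $\ell(Q+2sG)+H_Y$ into a section of
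\[
\ell M+aA-\ell(Z-2sG).
\]
As $X$ is normal and $\pi_*(Z-2sG)\geq0$, this is a regular section of $\ell M+aA$ on $X$. Its order along $\Gamma_i$ is therefore at least $\ell\ord_{\Gamma_i}(\|M+\frac a\ell A\|)=\ell\sigma_i-o(\ell)$. It follows that
\[
\ord_{\Gamma_i}(f)\geq\ell(\sigma_i-z_i+2sg_i)-o(\ell),
\]
uniformly in $f$. For bad $i$ and large $\ell$ this is at least $\ell sg_i$, as required.

Lemma \ref{siu}, together with \eqref{mass}, \eqref{coeffs} and \eqref{horizontal}, now gives
\[
2^{-n}v\sum_{i\text{ bad}}w_iz_i\leq Q^{n-1}\cdot F\leq2(n-1)3^{n-2}C_1\,s\,(\lambda t)^c .
\]
So there is a constant $C$ with
\begin{equation}\label{bad}
2\sum_{i\text{ bad}}w_iz_i\leq Cs\,(2t)^c .
\end{equation}

\medskip
\noindent\textbf{Step 4: Compare the multiplicities.}
\medskip

If $i$ is not bad, then $z_i-\sigma_i\geq sg_i\geq sz_i$. By \eqref{coeffs}, \eqref{mult} and \eqref{bad},
\[
e_1-2^ce(M)\geq2\sum_iw_i(z_i-\sigma_i)\geq s\big(e_1-Cs\,(2t)^c\big).
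\]
Let $m$ become more divisible, so that $e_1\to e(M_1)$. Then let $H\to0$ and divide by $(2t)^c$. We obtain
\[
\mu(2t)-\mu(t)\geq s\big(\mu(2t)-Cs\big).
\]
By continuity this also holds for real $s$ in the same range. Since $\mu$ is bounded near $0$, we may enlarge $C$ so that $s=\mu(2t)/2C$ lies in that range. This choice gives \eqref{key}.
\end{proof}

\section{Augmented Base Loci}

In this section $S$ is as in Theorem \ref{B}. A Dedekind scheme has mixed characteristic if its function field has characteristic $0$ and its closed points have positive residue characteristic. The scheme $X$ is normal, integral, projective and surjective over $S$.

\begin{definition}
A point $x$ of a normal scheme of finite type over $S$ is \emph{mild} if there is an effective $\Q$-divisor $\Delta$ on $\Spec\OO_x$, with $K+\Delta$ being $\Q$-Cartier, such that the pair $(\OO_x,\Delta)$
\begin{enumerate}
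\item is klt, if $\OO_x$ contains $\Q$;
\item is strongly $F$-regular, if $\OO_x$ contains $\mathbb F_p$;
\item has BCM-regular completion in the sense of \cite{MS}, if $\OO_x$ has mixed characteristic.
\end{enumerate}
We then also call the pair mild at $x$. A point of $X$ is \emph{mildly covered} if it is the image of a mild point under a dominant quasi-finite morphism $X'\to X$, with $X'$ normal and integral.
\end{definition}

Regular points are mild, so quotient singularities are mildly covered whatever the order of the group.

Suppose that $S$ is local, and let $\Delta\geq0$ be a $\Q$-divisor with $K_X+\Delta$ being $\Q$-Cartier. We write $\mathcal J(X,\Delta)$ for the multiplier ideal in characteristic $0$, the test ideal in characteristic $p$, and the test ideal of \cite{BMP} in mixed characteristic. We use the following known properties.

\begin{theorem}\label{test}
Let $x$ be a point of the closed fibre, not necessarily closed, at which $(X,\Delta)$ is mild.
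\begin{enumerate}
\item The ideal $\mathcal J(X,\Delta)$ is trivial at $x$.
\item Let $A$ be ample and globally generated, let $r>\dim X$, and let $N$ be a line bundle with $N-(K_X+\Delta)$ ample. Then $\mathcal J(X,\Delta)\otimes\OO_X(N+rA)$ is globally generated.
\item There is $\delta>0$ such that the pair $(\OO_x,\Delta+u\divi f)$ is mild for all $0\neq f\in\OO_{x}$ and all rational $u\geq0$ with $u\ord(f)<\delta$.
\end{enumerate}
\end{theorem}

For (1) and (2) see \cite{Laz}, \cite{Sato} and \cite{BMP} in the three cases; they are collected in \cite{Iw}. Part (3) follows from the Izumi-type inequality \cite[Theorem 3.1]{Li} in characteristic $0$, and from \cite[Corollary 3.14]{Sato} in characteristic $p$. In mixed characteristic it is \cite[Proposition 1.7]{Iw}, which builds on \cite{CLM}.

The next lemma is the linear growth estimate of \cite{N2,ELMNP} in our setting. Apart from the descent along a finite cover, the argument is the one used for non-nef loci in \cite{CdB,Sato,Iw}.

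\begin{lemma}\label{linear}
Let $L$ be a real line bundle with $\BS(L)\neq X$, and let $A$ be ample. Let $\eta\in\BS(L)$ be mildly covered. Then there are a divisorial valuation $\nu$ centred at $\eta$ and a constant $\beta>0$ such that $\nu(\|L-tA\|)\geq\beta t$ for all small $t>0$.
\end{lemma}

\begin{proof}
Localise $S$ at the image of $\eta$. By Zariski's Main Theorem there is a finite surjection $g\colon X'\to X$, with $X'$ normal and integral, and a mild point $\eta'$ over $\eta$.

The boundary at $\eta'$ extends to an effective $\Delta$ on $X'$ with $K_{X'}+\Delta$ being $\Q$-Cartier. To see this, let $\Delta_0$ be its closure, and choose $q$ with $q(K_{X'}+\Delta_0)$ integral and Cartier at $\eta'$. An ample twist of $\OO_{X'}(-q(K_{X'}+\Delta_0))$ has a section which generates it at $\eta'$. Add $1/q$ times the divisor of this section to $\Delta_0$.

Take $\delta$ as in Theorem \ref{test}(3) for $(X',\Delta)$ at $\eta'$. Let $\nu'$ be the order of vanishing along a prime divisor over $X'$ centred at $\eta'$, and let $\nu$ be its restriction to $K(X)$. Then $\nu$ is divisorial, it is centred at $\eta$, and $\ord_{\eta'}\leq\nu$ on $\OO_{X,\eta}$.

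Write $L=\sum l_iL_i$ with $L_i$ line bundles, and put $\lfloor uL\rfloor=\sum\lfloor ul_i\rfloor L_i$. Replacing $A$ by a multiple, we may assume that $A$ is globally generated, that $g^*A-(K_{X'}+\Delta)$ is ample, and that $A\pm(uL-\lfloor uL\rfloor)$ is ample for every $u$. Fix $r>\dim X'$. We show that $\beta=\delta/(r+4)$ works.

If not, there is a small rational $t>0$ with $\nu(\|L-tA\|)<\beta t$. Put $u=(r+4)/t$. Choose a rational $M$ so close to $L-tA$ that $A+u(L-tA-M)$ is ample and $u\,\nu(\|M\|)<\delta$. Choose a section $f$ of some $mM$ with $u\,\nu(f)/m<\delta$, and put $\Gamma=\frac umg^*\divi f$. Then $(X',\Delta+\Gamma)$ is mild at $\eta'$.

Put $D=\lfloor uL\rfloor-A$ and $N=D-rA$. The bundle
\[
N-uM-A=\big(A+\lfloor uL\rfloor-uL\big)+\big(A+u(L-tA-M)\big)
\]
is ample, so $g^*N-(K_{X'}+\Delta+\Gamma)$ is ample. By Theorem \ref{test}(1) and (2), $g^*D$ has a section $h$ which does not vanish at $\eta'$.

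Since $X$ is normal, the minimal polynomial of $h$ has the form $h^k+a_1h^{k-1}+\dots+a_k=0$ with $a_i\in H^0(X,iD)$. Some $a_i$ does not vanish at $\eta$, so $\eta\notin\SB(D)$. But $uL-D$ is ample, so $\BS(L)\subseteq\SB(D)$. This is a contradiction.
\end{proof}

\begin{theorem}\label{main2}
Let $X$ and $S$ be as above, and let $L$ be a real line bundle on $X$. If $V$ is an irreducible component of $\BS(L)$ whose generic point is mildly covered, then $\langle L^d\cdot V\rangle=0$. In particular, if every point of $X$ is mildly covered, then $\BS(L)=\EE(L)$.
\end{theorem}

\begin{proof}
If $V=X$, apply Lemma \ref{easy}. Otherwise, if $\langle L^d\cdot V\rangle$ were positive, the valuation of Lemma \ref{linear} would contradict Theorem \ref{main1}. The last statement follows because $\EE(L)\subseteq\BS(L)$.
\end{proof}

\begin{corollary}
The equality $\BS(L)=\EE(L)$ holds for every real line bundle $L$ when $X$ is the coarse space of a regular separated Deligne--Mumford stack of finite type over $S$. In particular it holds on $\overline M_{g,n}$ over $\mathbb Z$, and over every perfect field.
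\end{corollary}

\begin{proof}
The connected components of an \'etale atlas are regular, quasi-finite and dominant over $X$, and together they cover $X$.
\end{proof}

\begin{corollary}
Let $X$ be a normal projective variety over an algebraically closed field of any characteristic, $L$ a line bundle and $A$ an ample line bundle. Let $V$ be an irreducible component of $\BS(L)$ whose generic point is mildly covered. Then $\vol_{X|V}(L+\frac1mA)\to0$ as $m\to\infty$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main2} with Remark \ref{volume}.
\end{proof}

\begin{remark}
The hypotheses on $S$ and on the singularities enter only through Lemma \ref{linear}. We do not know whether its conclusion holds at every normal point. By Theorem \ref{main1}, a slightly weaker bound would already give $\langle L^d\cdot V\rangle=0$: it is enough that $\nu(\|L-tA\|)\,|\log t|^{1/c}/t$ be unbounded as $t\to0^+$ for one divisorial valuation $\nu$ with centre $V$.
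\end{remark}

\end{document}
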